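\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{Factorial Axion Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aligning $N$ axions with instanton charges of size at most $n$ enhances the decay constant by at most $(n\sqrt N)^{N-1}$. We show that a curved valley, built from the same fields and the same range of charges, supports natural inflation with an enhancement $(c\,nN)^{N-1}$, where $c$ is a numerical constant. With unit charges it exceeds every possible alignment for all $N\ge28$. A bound on the length of any slow-roll trajectory shows that this scaling is optimal. The construction needs finely tuned amplitudes and exponentially many instantons, and we prove that the latter cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

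Measurements of the CMB \cite{CMB} point to an early period of slow-roll inflation, and so to a scalar potential that stays flat over a long stretch of field space. Axions are good candidates for the inflaton because their shift symmetry is broken only by non-perturbative effects. The simplest example, natural inflation \cite{Freese}, has $V=\Lambda^4[1-\cos(\varphi/f)]$. It needs $f$ above the reduced Planck mass $M_{\rm P}$, whereas controlled string compactifications give $f\ll M_{\rm P}$ \cite{Banks}.

With several axions the inflaton can wind many times around a small field space \cite{KNP,DI}. Ben-Dayan, Pedro and Westphal \cite{BPW}, and Tye and Wong \cite{Tye}, showed that two cosines and one large charge $n$ give $f_{\rm eff}\simeq nf$. A chain of $N$ such axions gives $n^{N-1}f$ \cite{CKY,clockwork}. To our knowledge the largest enhancement at fixed $N$ and $n$ is that of Choi, Kim and Yun \cite{CKY}, who found $f_{\rm eff}\sim\sqrt{N!}\,n^{N-1}f$ for dense charge matrices. In all these models the inflaton follows a straight line fixed by $N-1$ charge vectors, and Hadamard's inequality gives
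\be\label{had}
f_{\rm eff}\le(n\sqrt N)^{N-1}f .
\ee

In this note we go beyond (\ref{had}) and determine how far one can go. We set $M_{\rm P}=1$ and allow all real potentials
\be\label{class}
V=\sum_{q\in\mathbb Z^N,\ |q_i|\le n}c_q\,e^{iq\cdot\theta},
\ee
where $\phi=f\theta$ are the canonical fields. By a slow-roll trajectory we mean an exact solution of
\be\label{frw}
\ddot\phi+3H\dot\phi+\nabla V=0,\qquad 3H^2=\tfrac12|\dot\phi|^2+V,
\ee
with $H>0$ and $\dot\phi\neq0$, whose acceleration is at most half the friction term,
\be\label{sr}
|\ddot\phi|\le\tfrac32H|\dot\phi| .
\ee
Let $L$ be the supremum of the arc lengths of such trajectories over all potentials (\ref{class}). For $N\ge4$ and $n\ge1$ we prove
\be\label{main}
\frac{2n}{3}\Big(\frac n4\Big)^{N-2}(2N-5)!!\le\frac Lf\le\frac{4\pi}{\sqrt3}\,N\,N!\,(4n)^{N-1}.
\ee
The lower bound assumes only that it is itself super-Planckian, namely that $f$ times the left side is at least $2$. It comes from an explicit model of natural inflation whose $f_{\rm eff}/f$ is at least the left side. At large $N$, and uniformly in $n$, the $(N-1)$-th roots of the two sides are asymptotic to $nN/2e$ and $4nN/e$. The optimal gain per axion is therefore of order $nN$, while alignment gives at most $n\sqrt N$.

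\section{The model}

Let $N\ge4$ and $M=N-1$. Our potential has the form
\be\label{V}
V=\frac\lambda2\sum_{a=1}^{M}G_a^2+V_L ,\qquad V_L\ge0 .
\ee
The $G_a$ vanish on a curve, the valley, and $V_L$ tilts it. Along the valley $\theta_N$ winds many times. The other axions stay near the origin, and their small displacements count the windings.

For $j=1,\dots,M$ put $x_j=\tan(\theta_j/2)$, and let $\Omega=\prod_{j=1}^M\cos^n(\theta_j/2)$. We call a polynomial $g(x)$ \emph{admissible} if its degree in each $x_j$ is at most $n$. Then $\Omega g$ is homogeneous of degree $n$ in $\cos(\theta_j/2)$ and $\sin(\theta_j/2)$ for each $j$. A product of two such functions is therefore $2\pi$-periodic and contains only charges $|q_j|\le n$.

Given a small $\epsilon>0$, define for $-M\le a\le M-1$
\be\label{Y}
\begin{split}
y_a&=\sum_{j=1}^Mj^{\,a}x_j,\qquad Y_a=\epsilon^{-w(a)}y_a,\\
w(a)&=1+a(a+M).
\end{split}
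\ee
The Vandermonde matrix is invertible, so $Y_0,\dots,Y_{M-1}$ are linear coordinates on $x$-space. For $a<0$, $y_a$ is a fixed combination of $y_0,\dots,y_{M-1}$, and $w(a)\le1\le w(b)$ for $b\ge0$. Hence $Y_a$ is a linear combination of these coordinates with coefficients polynomial in $\epsilon$.

The mechanism rests on the fact that admissible polynomials can imitate high powers of the $Y_a$. For example,
\be
y_1^2-y_0y_2=-\sum_{i<j}(i-j)^2x_ix_j
\ee
is admissible even for $n=1$, and it is proportional to $Y_1^2-\epsilon^2Y_0Y_2$. The general statement is the following. \emph{If $p$ is a polynomial in $Y_0,\dots,Y_a$ of total degree at most $n(M-a)$, there is an admissible polynomial $\hat p$ with}
\be\label{hat}
\hat p=p+\epsilon^2\times(\text{polynomial in }\epsilon,Y_0,\dots,Y_{M-1}).
\ee

To prove it, take a monomial $Y_{k_1}\cdots Y_{k_d}$ with $a\ge k_1\ge\dots\ge k_d\ge0$ and $d\le M-a$, and form
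\be\label{det}
\epsilon^{-\sum_rw(k_r)}\det\big(y_{k_r-r+s}\big)_{r,s=1}^d .
\ee
All indices lie between $1-d\ge-M$ and $a+d-1\le M-1$. The matrix equals $\sum_jx_j\,j^{k_r-r}j^{s}$, so each $x_j$ multiplies a matrix of rank one. The determinant therefore has degree at most one in each $x_j$. A permutation $\pi$ contributes $\pm\prod_rY_{k_r-r+\pi(r)}$ times $\epsilon$ to the power
\be
\begin{split}
&\sum_r\big[w(k_r-r+\pi(r))-w(k_r)\big]\\
&\qquad=2\sum_r(k_r-r)\,(\pi(r)-r).
\end{split}
\ee
Since $k_r-r$ is strictly decreasing, the rearrangement inequality shows that this power is at least $2$ unless $\pi$ is the identity. Thus (\ref{det}) equals our monomial up to terms of the form allowed in (\ref{hat}). A monomial of degree at most $n(M-a)$ is a product of $n$ monomials of degree at most $M-a$, and we multiply the $n$ determinants. Extending linearly proves (\ref{hat}).

We now use these high powers as gears. Set $D_0=1$ and
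\be
D_a=\Big\lceil\frac{n(2M-2a-1)}{4}\Big\rceil,\qquad 1\le a\le M-1 .
\ee
The arguments of the ceilings at $a-1$ and $a$ add up to $n(M-a)$. It follows that $D_{a-1}+D_a-1\le n(M-a)$, and this also holds at $a=1$. Let $T_D$ and $U_D$ be the Chebyshev polynomials, so that $T_D(\cos\alpha)=\cos D\alpha$ and $\sin\alpha\,U_{D-1}(\cos\alpha)=\sin D\alpha$. Then (\ref{hat}) applies to each of
\be
\begin{split}
p_0&=Y_0^2+Y_1^2-1,\qquad C=T_{D_{M-1}}(Y_{M-1}),\\
S_a&=-T_{D_{a-1}}(Y_{a-1})\,U_{D_a-1}(Y_a),
\end{split}
\ee
where $1\le a\le M-1$. The model is (\ref{V}) with $G_a=\Omega g_a$ and
\be\label{g}
\begin{split}
g_1&=\hat p_0,\\
g_{a+1}&=Y_{a+1}-\hat S_a\qquad(1\le a\le M-2),\\
g_M&=\hat C\sin\frac{\theta_N}2-\hat S_{M-1}\cos\frac{\theta_N}2,\\
V_L&=2\Lambda^4\,\Omega^2\,Y_1^2 .
\end{split}
\ee
The charges of $\theta_N$ in $V$ are $0$ and $\pm1$, and all others are at most $n$ in size. So $V$ belongs to the class (\ref{class}).

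Viewed as equations for $(Y,\theta_N)$, the conditions $g_a=0$ are smooth in $\epsilon$. At $\epsilon=0$ the hats can be dropped, and they are solved by
\be\label{sol}
\begin{split}
Y_a&=\cos\alpha_a,\qquad \theta_N=2D_{M-1}\alpha_{M-1},\\
\alpha_0&=\tau,\qquad\alpha_{a+1}=D_a\alpha_a-\frac\pi2 ,
\end{split}
\ee
for any $\tau$. To see this, note first that $(Y_0,Y_1)=(\cos\tau,\sin\tau)$, so $g_1=0$. Next, $\sin\alpha_a=-T_{D_{a-1}}(Y_{a-1})$, and therefore $S_a=\sin D_a\alpha_a$. This equals $Y_{a+1}$ for $a\le M-2$. Finally $g_M=\sin(\theta_N/2-D_{M-1}\alpha_{M-1})=0$. Along this curve $\theta_N=\theta_*+2R\tau$, where $\theta_*$ is a constant and
\be\label{R}
R=\prod_{a=1}^{M-1}D_a=\prod_{b=1}^{N-2}\Big\lceil\frac{n(2b-1)}4\Big\rceil .
\ee

The Jacobian of the $g_a$ has rank $M$ on the curve because it is triangular. The gradient of $g_1$ in $(Y_0,Y_1)$ is nonzero, each $g_{a+1}$ introduces $Y_{a+1}$ with unit coefficient, and $\partial g_M/\partial\theta_N=1/2$. Its kernel is the tangent of (\ref{sol}), which has a nonzero $\theta_N$ component. By the implicit function theorem the valley persists for small $\epsilon$ as a graph $Y(\theta_N)$ of period $4\pi R$, with rank $M$ throughout. This graph differs from (\ref{sol}) by $O(\epsilon^2)$, and so does any fixed number of its derivatives.

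Since $w(a)\ge1$ for $a\ge0$, the angles $\theta_1,\dots,\theta_M$ and their derivatives along the valley are $O(\epsilon)$. With $\varphi=f(\theta_N-\theta_*)$, the induced metric is $(1+O(\epsilon^2))\,d\varphi^2$. The potential on the valley is $2\Lambda^4\sin^2\tau+O(\epsilon^2)$, that is,
\be\label{eff}
V=\Lambda^4\Big[1-\cos\frac{\varphi}{f_{\rm eff}}\Big]+O(\epsilon^2),\qquad f_{\rm eff}=Rf .
\ee
The motion stays in a thin tube around one circle of circumference $2\pi f$.

The cosine, which current data disfavour \cite{CMB}, is not essential. Let $u\ge0$ be any trigonometric polynomial of degree $d\le n(N-2)$. By the Fej\'er--Riesz theorem, $u(2\tau)=|\sum_{l=0}^db_le^{i(2l-d)\tau}|^2$. This is $|p|^2$ for a complex polynomial $p(\cos\tau,\sin\tau)$ of degree at most $d$. Choosing $V_L=\Lambda^4|\Omega\,\hat p|^2$ replaces the bracket in (\ref{eff}) by $u(\varphi/f_{\rm eff})$. Plateaus such as $1-\cos^{2d}(\varphi/2f_{\rm eff})$ are thus available with the same $f_{\rm eff}$.

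For $n\ge2$ the cosine model can gain one more factor of order $n$. Let $k=\lfloor n/2\rfloor$. Build $\Omega$ and the moments from $\theta_2,\dots,\theta_M$ alone, using $w(a)=1+a(a+M-1)$, and relabel the resulting coordinates $Y_1,\dots,Y_{M-1}$. Then (\ref{hat}) holds for polynomials in $Y_1,\dots,Y_a$ with the same degree limit $n(M-a)$. Set $Y_0=\cos k\theta_1$ and treat it as a coefficient when forming hats. In (\ref{g}) take $g_1=Y_1-\sin k\theta_1$ and $V_L=\Lambda^4(1-\cos\theta_1)$. Each $g_a$ is at most linear in $\cos k\theta_1$ and $\sin k\theta_1$, so the charges of $\theta_1$ are at most $2k\le n$. The solution (\ref{sol}) holds with $\tau=k\theta_1$, and the Jacobian is again triangular. As $\epsilon\to0$ the valley tends to the line $\theta_N=\theta_*+2kR\theta_1$, so $f_{\rm eff}=f\sqrt{1+4k^2R^2}$. As $2k\ge2n/3$, we have for every $n\ge1$ a model with
\be\label{low}
\frac{f_{\rm eff}}f\ge\frac{2n}3R\ge\frac{2n}3\Big(\frac n4\Big)^{N-2}(2N-5)!!\,.
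\ee

It remains to show that solutions of the full equations (\ref{frw}) follow the valley without violating (\ref{sr}). The argument is of a kind familiar for stiff mechanical systems \cite{stiff}. Fix $\epsilon$. Near the valley let $J=\partial G/\partial\phi$, let $A=JJ^T$, which is positive definite, and let $\mathbf e$ be a smooth unit vector spanning $\ker J$. Decompose
\be
\dot\phi=\xi\,\mathbf e+J^TA^{-1}v,\qquad v=\dot G .
\ee
We evolve $H$ by $\dot H=-|\dot\phi|^2/2$, which preserves the Friedmann constraint. The stiff force $-\lambda J^TG$ is orthogonal to $\mathbf e$. With $z=(\phi,\xi,H)$ the equations therefore read
\be
\dot z=Z(z,v),\qquad\dot v=B(z,v)-\lambda AG,
\ee
where $Z$ and $B=\dot J\dot\phi-3Hv-J\nabla V_L$ are smooth and independent of $\lambda$. A motion $z_0(t)$ confined to the valley obeys $\dot z_0=Z(z_0,0)$, and its constraint force is $-J^Tm(z_0)$ with $m=A^{-1}B(z,0)$. Fix such a motion on a finite time interval, with $H>0$, and define
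\be
\mu=\lambda G-m(z),\qquad\tilde v=v-\lambda^{-1}\,\partial_zm\cdot Z(z,0).
\ee
As long as $z$ stays in a compact neighbourhood of $z_0$ and $|v|\le1$, we have, uniformly in large $\lambda$,
\be
\begin{split}
\dot\mu&=\lambda\tilde v+O(|\tilde v|+\lambda^{-1}),\\
\dot{\tilde v}&=-A\mu+O(|\tilde v|+\lambda^{-1}).
\end{split}
\ee
The terms $\lambda\,\tilde v\cdot A\mu$ cancel in the derivative of $E=\lambda|\tilde v|^2+\mu\cdot A\mu$. What is left is $\dot E=O(E+\lambda^{-1})$.

As initial data take $\phi=\phi_0+\lambda^{-1}J^TA^{-1}m(z_0)$, $\xi=\xi_0$ and $v=0$, with $H$ fixed by the Friedmann equation. Initially $z-z_0$ and $E$ are then $O(\lambda^{-1})$. Gr\"onwall's inequality gives $E=O(\lambda^{-1})$, hence $v=O(\lambda^{-1})$ and $\mu=O(\lambda^{-1/2})$. A second application gives $z-z_0=O(\lambda^{-1})$. For large $\lambda$ the solution thus never leaves the region where the estimates hold. Moreover
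\be
\ddot\phi=-3H\dot\phi-\nabla V_L-J^T(m+\mu)\ \longrightarrow\ \ddot\phi_0 .
\ee
As $\epsilon\to0$, the confined motion tends in turn to that of the single-field model, by continuous dependence on parameters. So for small $\epsilon$, and then large $\lambda$, the full theory reproduces any finite stretch of an expanding single-field solution to any accuracy, including its velocity and acceleration.

For $f_{\rm eff}\ge2$ natural inflation has a suitable stretch. Let $\varphi/f_{\rm eff}$ decrease from $3$ to $\pi/2$, and put $\sigma=-\dot\varphi/H$ and $s=\partial_\varphi\ln V$, so that $0<s\le1/2$. With primes denoting e-fold derivatives, $\sigma'=(3-\sigma^2/2)(s-\sigma)$, while $0<(\ln s)'\le f_{\rm eff}^{-2}\le1/4$ for $0<\sigma\le s$. The band $3/4\le\sigma/s\le1$ is therefore preserved. Within it,
\be
\Big|\frac{\ddot\varphi}{3H\dot\varphi}\Big|=\Big|\frac s\sigma\Big(1-\frac{\sigma^2}6\Big)-1\Big|\le\frac13 .
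\ee
This solution inflates, satisfies (\ref{sr}) strictly and is longer than $f_{\rm eff}$. The same is then true of the nearby $N$-field solutions. Together with (\ref{low}) this proves the lower bound in (\ref{main}).

For unit charges, (\ref{R}) becomes
\be\label{unit}
\frac{f_{\rm eff}}{f}=\Big\lfloor\frac{N-2}2\Big\rfloor!\ \Big\lceil\frac{N-2}2\Big\rceil!\,.
\ee
Table~\ref{tab} compares this with alignment. At $N=28$ it exceeds the bound (\ref{had}). It does so for all larger $N$, because one more axion multiplies (\ref{unit}) by at least $(N-1)/2$ and (\ref{had}) by less than $\sqrt{eN}$. In the same way (\ref{low}) exceeds (\ref{had}) for every $n$ once $N\ge40$. At $N=40$ the two coefficients of $n^{39}$ are $1.2\times10^{32}$ and $1.7\times10^{31}$.

\begin{table}[h]
\begin{center}
\begin{tabular}{c||c|c||c}
$N$ & $\sqrt{N!}$ & bound (\ref{had}) & this model\\
\hline
$10$ & $1.9\times10^{3}$ & $3.2\times10^{4}$ & $576$\\
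$20$ & $1.6\times10^{9}$ & $2.3\times10^{12}$ & $1.3\times10^{11}$\\
$28$ & $5.5\times10^{14}$ & $3.4\times10^{19}$ & $3.9\times10^{19}$\\
$50$ & $1.7\times10^{32}$ & $4.2\times10^{41}$ & $3.8\times10^{47}$\\
$100$ & $9.7\times10^{78}$ & $10^{99}$ & $3.7\times10^{125}$
\end{tabular}
\end{center}
\caption{The ratio $f_{\rm eff}/f$ for charges $0,\pm1$: the estimate of \cite{CKY}, the limit on all alignments, and Eq.~(\ref{unit}).}
\label{tab}
\end{table}

\section{The maximal field range}

We now bound the field range in an arbitrary potential (\ref{class}), using the valley-line method of D'Acunto and Kurdyka \cite{DK}. Let $\Delta$ be the convex hull of the charges $\pm q$ present in $V$ and of the $2N$ vectors $\pm(0,\dots,1,\dots,0)$. Let $\Delta_i\subset\mathbb R^{N-1}$ be its projection along the $i$-th axis. We show that any curve with $\nabla V\ne0$ and $-dV/d\ell\ge\gamma|\nabla V|$, where $\ell$ is arc length and $\gamma>0$, has length
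\be\label{up}
\ell\le\frac{2\pi f}{\gamma}\,2^{N-1}N!\sum_{i=1}^N{\rm vol}(\Delta_i).
\ee
By (\ref{frw}) and (\ref{sr}), the angle between $\dot\phi$ and $-\nabla V$ on a slow-roll trajectory is at most $\pi/6$. So (\ref{up}) applies with $\gamma=\sqrt3/2$, and ${\rm vol}(\Delta_i)\le(2n)^{N-1}$ gives the upper bound in (\ref{main}).

We measure lengths in units of $f$. Let $\kappa(\mathcal E)$ be the minimum of $|\nabla V|$ on the level set $V=\mathcal E$. Since $V$ decreases along the curve,
\be\label{kappa}
\gamma\,\ell\le\int\frac{d\mathcal E}{\kappa(\mathcal E)},
\ee
where the integral runs over the range of $V$. The critical values have measure zero and can be ignored.

To avoid degeneracies, perturb $|\nabla V|^2$ to $\rho=|\nabla V|^2+h$, with $h=\sum_j(a_j\cos\theta_j+b_j\sin\theta_j)$. Define
\be\label{talweg}
\Gamma=\{(\theta,\nu)\in T^N\times\mathbb R:\ \nabla\rho=\nu\nabla V\}.
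\ee
The derivative of $\nabla h$ with respect to $(a,b)$ is onto at every $\theta$. By parametric transversality, for almost all $(a,b)$ the equations (\ref{talweg}) have rank $N$ at every point of $\Gamma$, which is then a smooth curve.

On each regular level set the minimum of $\rho$ gives a point of $\Gamma$, by the Lagrange multiplier rule. At that point $|\nabla V|^2\le\kappa^2+\eta$, where $\eta=2\max|h|$. Since $|dV|\le|\nabla V|\,|d\theta|$ along $\Gamma$, the area formula gives
\be\label{crofton}
\int\frac{d\mathcal E}{\sqrt{\kappa^2+\eta}}\le\int_\Gamma|d\theta|\le\sum_i\int_0^{2\pi}\mathcal N_i(c)\,dc .
\ee
Here $\mathcal N_i(c)$ is the number of points of $\Gamma$ with $\theta_i=c$.

By Sard's theorem, for almost all $c$ these points are nondegenerate solutions of $N$ equations in the $N$ unknowns $\nu$ and $e^{i\theta_j}$, $j\ne i$. They are therefore isolated as complex solutions too. After a shift of $\nu$ we may assume that none has $\nu=0$. The charges of $\rho$ lie in $2\Delta$, so each equation is a Laurent polynomial with exponents in the prism $2\Delta_i\times[0,1]$. Bernstein's theorem \cite{Bernstein} states that $N$ Laurent polynomials with exponents in a convex polytope $\Pi\subset\mathbb R^N$ have at most $N!\,{\rm vol}(\Pi)$ isolated common zeros in $(\mathbb C^*)^N$. Hence
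\be
\mathcal N_i(c)\le N!\,2^{N-1}\,{\rm vol}(\Delta_i).
\ee
We insert this in (\ref{crofton}), let $\eta\to0$ using Fatou's lemma, and compare with (\ref{kappa}). This proves (\ref{up}). The same proof covers any constant kinetic matrix $K$, with $f$ replaced by $\sqrt{K_{ii}}$ in the $i$-th term.

The bound also tells us how many instantons are needed. The convex hull of $P\ge d$ pairs of opposite points in the unit ball of $\mathbb R^d$ has volume at most $[c_1\sqrt{\ln(1+P/d)}/d]^d$, where $c_1$ is an absolute constant \cite{polytope}. Let $P$ be the number of cosines in $V$ plus $N$. All charge vectors have length at most $n\sqrt N$, so (\ref{up}) with $\gamma=\sqrt3/2$ gives
\be\label{P}
\ell\le f\Big[c_2\,n\sqrt{N\ln(1+P/N)}\Big]^{N-1}
\ee
with another absolute constant $c_2$. With $P=O(N)$, no choice of amplitudes improves on the gain $n\sqrt N$ per axion by more than a constant factor. A gain of order $nN$ requires $\ln P$ to be of order $N$.

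\section{Relation to previous work}

Alignment is the special case of (\ref{V}) in which each $G_a$ is a single sine,
\be
G_a=\sin(q_a\cdot\theta/2),\qquad V_L=\Lambda^4[1-\cos(q_N\cdot\theta)] .
\ee
The valley is then a straight line along the integer vector $X$ of maximal minors of $q_1,\dots,q_{N-1}$, and \cite{CKY}
\be
\frac{f_{\rm eff}}{f}=\frac{|X|}{|\det(q_1,\dots,q_N)|}\le\prod_{a<N}|q_a| .
\ee
This is (\ref{had}), essentially as noted in \cite{CKY}. It covers the models of \cite{KNP,BPW,Tye,CKY,clockwork,HT} with equal fundamental decay constants. Further cosines do not help as long as $N-1$ independent charges fix the direction of the valley.

The hierarchical model of \cite{BPW} has $N=2$, $q_1=(n,1)$ and $q_2=(1,0)$. In the notation of that paper $f_{r_1}=f_{\theta_2}=f$ and $f_{r_2}=f/n$, so $f_{\rm eff}\simeq f_{r_1}f_{\theta_2}/f_{r_2}=nf$. Equation (\ref{up}) shows that this is optimal for two axions up to a constant factor. Similarly, (\ref{P}) explains why models with about $N$ cosines stop at the scaling found in \cite{CKY}. Our valley escapes (\ref{had}) because it is not a subtorus, so its winding number need not be a minor of a charge matrix.

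Estimates based on the diameter of the fundamental domain \cite{diameter} concern straight paths, and do not apply here. Curved trajectories in two-cosine models were studied in \cite{Peloso}. Cancellations among competing instantons were recently used in \cite{Gendler} to obtain small-field inflation. Neither aims to extend the range allowed by the charges.

Several of our tools are borrowed. The upper bound follows \cite{DK}, with the zeros counted by the charge polytope. Chains $x_{a+1}=T_D(x_a)$ are a known source of long valleys, as in Nesterov's Chebyshev--Rosenbrock function \cite{Nesterov}. Such chains need degree $D$ in a single variable, and they reverse direction in sharp turns. The determinants (\ref{det}) have the Jacobi--Trudi form, and their multilinearity is a classical property of Hankel determinants. The limit $d\le M-a$ was suggested by the monomial bases of $\mathfrak{sl}_2$ Weyl modules and fusion products \cite{Weyl}. What we add is the use of (\ref{hat}) to turn the number of axions into a gear ratio at every stage, and the recursion (\ref{sol}), which produces uniform rotation with one field per gear.

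\section{Discussion and outlook}

Our results concern classical field theory, and the longer range has a cost. The model of \cite{BPW} needs very little tuning, whereas ours needs a great deal. The coefficients of the $G_a$ contain large inverse powers of $\epsilon$, and we have shown only that a small enough $\epsilon$ and a large enough $\lambda$ will do. Given the sum-of-squares form (\ref{V}), the valley survives sufficiently small changes of these coefficients, since it is a transverse intersection of $N-1$ hypersurfaces. We know of no symmetry that enforces this form.

Rescaling $V$ leaves the trajectories unchanged and can bring all masses below any cutoff, but we have not shown that this is compatible with the observed amplitude of perturbations. We have no string embedding, and we have not addressed the constraints of the weak gravity conjecture \cite{WGC}. The model also overtakes the bound (\ref{had}) only at enhancements far larger than inflation requires. Its role is to establish what bounded charges do and do not forbid.

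Two quantitative questions remain. One is the constant in the optimal gain per axion, which lies between $1/2e$ and $4/e$ in units of $nN$. The other is whether (\ref{P}) can be attained with polynomially many instantons, which would improve on alignment by a factor $\sqrt{\ln N}$ per axion.

To summarize, $N$ axions with charges at most $n$ can drive natural inflation with $f_{\rm eff}$ as large as $N!\,n^{N-1}f$, up to a factor exponential in $N$. Alignment reaches only $\sqrt{N!}\,n^{N-1}f$ to the same accuracy, and no slow-roll trajectory improves on the full factorial.

\begin{thebibliography}{99}

\bibitem{CMB} Planck Collaboration, arXiv:1807.06211; BICEP/Keck Collaboration, arXiv:2110.00483.

\bibitem{Freese} K.~Freese, J.~A.~Frieman and A.~V.~Olinto, Phys.\ Rev.\ Lett.\ {\bf 65}, 3233 (1990).

\bibitem{Banks} T.~Banks, M.~Dine, P.~J.~Fox and E.~Gorbatov, hep-th/0303252.

\bibitem{KNP} J.~E.~Kim, H.~P.~Nilles and M.~Peloso, hep-ph/0409138.

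\bibitem{DI} M.~Berg, E.~Pajer and S.~Sj\"ors, arXiv:0912.1341.

\bibitem{BPW} I.~Ben-Dayan, F.~G.~Pedro and A.~Westphal, arXiv:1404.7773.

\bibitem{Tye} S.-H.~H.~Tye and S.~S.~C.~Wong, arXiv:1404.6988.

\bibitem{CKY} K.~Choi, H.~Kim and S.~Yun, arXiv:1404.6209.

\bibitem{clockwork} K.~Choi and S.~H.~Im, arXiv:1511.00132; D.~E.~Kaplan and R.~Rattazzi, arXiv:1511.01827.

\bibitem{stiff} H.~Rubin and P.~Ungar, Comm.\ Pure Appl.\ Math.\ {\bf 10}, 65 (1957); C.~Lubich, SIAM J.\ Sci.\ Comput.\ {\bf 14}, 1022 (1993).

\bibitem{DK} D.~D'Acunto and K.~Kurdyka, \emph{Bounding the length of gradient trajectories}, Ann.\ Polon.\ Math.\ {\bf 127} (2021); see also Bull.\ London Math.\ Soc.\ {\bf 38}, 951 (2006).

\bibitem{Bernstein} D.~N.~Bernstein, Funct.\ Anal.\ Appl.\ {\bf 9}, 183 (1975).

\bibitem{polytope} B.~Carl and A.~Pajor, Invent.\ Math.\ {\bf 94}, 479 (1988); I.~B\'ar\'any and Z.~F\"uredi, Proc.\ Amer.\ Math.\ Soc.\ {\bf 102}, 651 (1988); E.~D.~Gluskin, Math.\ USSR Sb.\ {\bf 64}, 85 (1989).

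\bibitem{HT} T.~Higaki and F.~Takahashi, arXiv:1404.6923.

\bibitem{diameter} T.~C.~Bachlechner, C.~Long and L.~McAllister, arXiv:1412.1093; D.~Junghans, arXiv:1504.03566; C.~Long, L.~McAllister and J.~Stout, arXiv:1603.01259.

\bibitem{Peloso} M.~Peloso and C.~Unal, arXiv:1504.02784.

\bibitem{Gendler} N.~Gendler, O.~Janssen, M.~Kleban and C.~Norton, arXiv:2608.14780.

\bibitem{Nesterov} M.~G\"urb\"uzbalaban and M.~L.~Overton, Nonlinear Anal.\ {\bf 75}, 1282 (2012).

\bibitem{Weyl} V.~Chari and A.~Pressley, math/0004174; B.~Feigin and S.~Loktev, math/9812093.

\bibitem{WGC} T.~Rudelius, arXiv:1503.00795; J.~Brown, W.~Cottrell, G.~Shiu and P.~Soler, arXiv:1503.04783; M.~Etheredge, M.~Reece, T.~Rudelius and C.~Tudball, arXiv:2605.22912.

\end{thebibliography}

\end{document}
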